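# On the Value of Lookahead in the Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how the capacity $C_d$ of a discrete memoryless relay channel can depend on the number $d$ of future symbols seen by the relay. Besides being nondecreasing, $C_d$ obeys a second law: $(d+1)(\Lambda-C_d)$ is nondecreasing, where $\Lambda$ is a single-letter measure of the total throughput of the channel. There are no other laws. Every sequence that obeys these two is a limit, uniformly in $d$ and including the noncausal case, of the sequences $C_d/\Lambda$ of finite relay channels. In particular, $C_d/C_\infty$ can approximate any nondecreasing sequence in $[0,1]$ with limit one, so a relay can be almost useless with lookahead $d$ and almost optimal with lookahead $d+1$. The same channels show that the Wang–Naghshvar lower and upper bounds on the noncausal capacity can both be off by unbounded factors. In contrast, lookahead at most doubles the capacity when the relay and the receiver have independent noises.

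## I. Introduction

In the relay channel of van der Meulen [1] and Cover and El Gamal [2], the relay acts on its past received symbols. El Gamal, Hassanpour, and Mammen [3] allowed it to look $d$ symbols ahead. This gives a sequence of capacities
$$C_{-1}\le C_0\le C_1\le\cdots\le C_\infty ,$$
in which $C_{-1}$ belongs to the standard model. Two other terms have received most of the attention:

- The causal relay channel ($d=0$), whose capacity can exceed the cutset bound of the standard model [3].
- The noncausal relay channel ($d=\infty$), which measures the most that lookahead can offer. Wang and Naghshvar [4] improved its lower and upper bounds and found its capacity in the degraded case.

The model raises the questions of how much lookahead can help and how much of it is needed. To our knowledge, the order displayed above was the only general relation known among these capacities. Evaluating them is not a promising approach, since recent work shows that no algorithm approximates the capacity of every relay channel (see the account in [5, Section 1]).

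This paper answers both questions by characterizing the sequences that can occur. We first prove a new inequality between any two of the capacities. We then construct channels that realize, to any accuracy, every sequence allowed by this inequality and by monotonicity. Their capacities are determined to first order at all lookaheads at once. The main step is a multiletter converse that holds for all codes and all $d\le\infty$.

The rest of the paper proceeds as follows. Section II describes the model and earlier results. Section III proves the new law, and Section IV shows that the two laws are complete. Section V applies the construction to the bounds of [4]. Section VI gives two classes of channels for which the gain from lookahead is limited.

We use the notation of [6]. Logarithms are to base 2, $[1:n]=\{1,\dots,n\}$, and $a^+=\max\{a,0\}$. For a set $A$ of time indices, $X_A=(X_i:i\in A)$. We write $\mathsf E[X;\mathcal E]$ for the expectation of $X$ times the indicator of the event $\mathcal E$.

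## II. Problem Formulation and Known Results

### A. Relay Channel with Lookahead

A discrete memoryless relay channel is a conditional pmf $p(y_2|x_1)p(y_3|x_1,x_2,y_2)$ on finite alphabets. The sender transmits $X_1$, the relay receives $Y_2$ and transmits $X_2$, and the receiver observes $Y_3$. For $d\in\{-1,0,1,\dots,\infty\}$, a $(2^{nR},n)$ code with lookahead $d$ consists of

- an encoder that maps each of $2^{nR}$ equiprobable messages to a codeword $x_1^n$,
- relay functions $x_{2i}\big(y_2^{\min\{i+d,n\}}\big)$, $i\in[1:n]$, and
- a decoder that maps $y_3^n$ to an estimate of the message.

Given $x_1^n$, the outputs have pmf $\prod_i p(y_{2i}|x_{1i})p(y_{3i}|x_{1i},x_{2i},y_{2i})$. The capacity $C_d$ is the supremum of the rates achievable with vanishing average probability of error.

Let $I_n(d)$ be the maximum of $I(X_1^n;Y_3^n)$ over all pmfs $p(x_1^n)$ and all relay functions with lookahead $d$. Fano's inequality gives $C_d\le\liminf I_n(d)/n$. Conversely, a relay that restarts every $n$ symbols creates a memoryless point-to-point channel with input $x_1^n$. Hence
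$$C_d=\lim_{n\to\infty}\frac{I_n(d)}n=\sup_n\frac{I_n(d)}n. \tag{1}$$
Since $I_n(\infty)=I_n(n-1)$, we also have $C_\infty=\lim_{d\to\infty}C_d$.

### B. Prior Work

We refer to the following results.

- *Lower bound* [4, Theorem 3]. With the maximum over $p(v,x_1)p(u|v,y_2)$ and $x_2(u,v,y_2)$,
$$\begin{aligned}C_\infty\ge R_{\text{GP-PDF-CF}}=\max\min\{&I(V,U;Y_3)+I(X_1;U,Y_3|V)-I(U;Y_2|V),\\&I(V;Y_2)+I(X_1;U,Y_3|V),\\&I(V;Y_2)+I(X_1;U,Y_3|V)+I(U;Y_3|V)-I(U;Y_2|V)\}.\end{aligned}\tag{2}$$
This bound contains the other lower bounds of [4].

- *Upper bound* [4, Theorem 4]. With the maximum over $p(x_1)p(u|x_1,y_2)$ and $x_2(u,y_2)$,
$$C_\infty\le R_{\text{NUB}}=\max\min\{I(X_1;Y_2)+I(X_1;Y_3|X_2,Y_2),\ I(X_1,U;Y_3)-I(U;Y_2|X_1)\}.\tag{3}$$
For a degraded channel $p(y_2|x_1)p(y_3|x_2,y_2)$, the first term reduces to $I(X_1;Y_2)$ and (3) holds with equality [4, Theorem 5].

- *Strong functional representation lemma* (Li and El Gamal [7, Theorem 1 and the remarks after it]). For finite random variables $(U,S,V)$, one can write $U=g(S,V,\Omega)$ with $\Omega$ independent of $(S,V)$ and
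$$H(U|V,\Omega)\le I(U;S|V)+\log\big(I(U;S|V)+1\big)+4.\tag{4}$$

Finite lookahead has also been studied for channels with state [8], [9]. There it is worthless when the receivers know the state [10]. By (4), it is worth at most $\log\log|\mathcal S|+O(1)$ bits in the Gelfand–Pinsker channel with state alphabet $\mathcal S$. The ratio of noncausal to causal capacity can nevertheless be large when both are small, as in a memory with almost all cells stuck. The gains below are of a different order and can amount to nearly the whole throughput of the channel.

## III. A Monotonicity Law

Define
$$\Lambda=\max_{p(x_1)p(x_2|x_1,y_2)}\big[I(X_1;Y_2)+I(X_1,X_2;Y_3|Y_2)\big].$$
This is the most information that one channel use can deliver from the transmitting nodes to the receiving nodes.

**Theorem 1 (Monotonicity law).** *For every relay channel and all integers $-1\le d<e$,*
$$(d+1)(\Lambda-C_d)\le(e+1)(\Lambda-C_e).\tag{5}$$

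*Remark 1.* Taking $d=-1$ gives $C_e\le\Lambda$. Taking $e=d+1$ gives $C_{d+1}-C_d\le(\Lambda-C_d)/(d+2)$, which limits the value of one more symbol of lookahead.

*Proof.* We freeze the relay's received symbols at a periodic set of times, which shortens the lookahead needed at the remaining times.

Let $t=d+1$ and $\tau=e+1$, and let $n$ be a multiple of $\tau$. Divide $[1:n]$ into periods of length $\tau$. Let $A$ consist of the first $t$ times in each period, and let $B$ be its complement. For a pmf and relay functions that attain $I_n(e)$,
$$I_n(e)\le I(X_1^n;Y_{2B})+I(X_1^n;Y_{3A}|Y_{2B})+I(X_1^n;Y_{3B}|Y_{2B},Y_{3A}).$$
Since the channel is memoryless, the first term is at most $\sum_{i\in B}I(X_{1i};Y_{2i})$, and the third is at most
$$\sum_{i\in B}\big[H(Y_{3i}|Y_{2i})-H(Y_{3i}|X_{1i},X_{2i},Y_{2i})\big].$$
Together they are at most $|B|\Lambda$.

For the second term, condition on a value of $Y_{2B}$. For $i\in A$, the window $[i:i+e]$ contains at most $d$ elements of $A$ after $i$. Thus the relay functions at the times in $A$ form a scheme of length $|A|$ with lookahead $d$. The conditioning changes the pmf of $X_{1A}$ but not the channel at these times, and $Y_{3A}$ depends on $X_1^n$ only through $X_{1A}$. By (1), the second term is at most $|A|C_d$.

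Dividing by $n$ and letting $n\to\infty$ gives $\tau C_e\le tC_d+(\tau-t)\Lambda$, which is (5). ∎

## IV. Characterization of the Lookahead Profiles

The *profile* of a relay channel with $\Lambda>0$ is the sequence $(C_d/\Lambda)_{d\ge-1}$. A sequence $(c_d)_{d\ge-1}$ in $[0,1]$ is *admissible* if
$$c_d\quad\text{and}\quad(d+1)(1-c_d)\quad\text{are both nondecreasing in }d.$$
We write $c_\infty$ for its limit. The following is our main result.

**Theorem 2 (Characterization).** *A sequence is a uniform limit of profiles of discrete memoryless relay channels if and only if it is admissible.*

Necessity follows from Theorem 1. For sufficiency, note that the truncations $(c_{\min\{d,\ell-1\}})_d$ of an admissible sequence are admissible and converge to it uniformly as $\ell\to\infty$. It therefore suffices to prove the next statement.

**Theorem 3 (Realization).** *Let $\ell\ge2$, and let $(c_d)$ be admissible and constant for $d\ge\ell-1$. For every sufficiently large integer $L$, there is a relay channel with $Y_2$ independent of $X_1$ such that $|\Lambda-L|\le1$ and*
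$$c_dL-2\le C_d\le c_dL+O(\sqrt L)\qquad\text{for all }d\in\{-1,0,1,\dots,\infty\}.$$

In this section, the constants in $O(\cdot)$ depend only on $\ell$.

*Remark 2.* The alphabets grow with $L$, and the channel uses a function whose existence is shown by random selection. Theorem 2 describes the closure of the set of profiles. It does not give the capacity of an arbitrary given channel.

If we normalize by $C_\infty$ instead of $\Lambda$, only monotonicity survives.

**Corollary 1.** *Let $(a_d)_{d\ge-1}$ be a nonnegative nondecreasing sequence with limit $1$, and let $\epsilon>0$. There is a relay channel with $C_\infty\ge1/\epsilon$ and $|C_d/C_\infty-a_d|\le\epsilon$ for all $d$.*

*Proof.* After a change of at most $\epsilon/2$, we may assume that $a_d=1$ for $d\ge\ell-1$, for some $\ell\ge2$. Put $c_d=a_d/\ell$. For $d\le\ell-2$,
$$(d+1)(1-c_d)\le d+1\le(d+2)(1-1/\ell)\le(d+2)(1-c_{d+1}),$$
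so $(c_d)$ is admissible. Apply Theorem 3 with large $L$. ∎

*Example 1.* Fix $D\ge1$. Let $c_d=0$ for $d<D$ and $c_d=1/(D+1)$ for $d\ge D$. Then $C_{D-1}=O(\sqrt L)$, while $C_D$ and $C_\infty$ both equal $L/(D+1)+O(\sqrt L)$. Thus a memoryless channel can have a sharp threshold at any prescribed lookahead. By Remark 1, the jump is asymptotically the largest possible.

*Example 2.* Fix an integer $k\ge1$ and $c\in[0,1)$. Let $c_{-1}=0$ and
$$c_d=\min\Big\{c,\Big(1-\frac k{d+1}\Big)^+\Big\},\qquad d\ge0.$$
This sequence is admissible and eventually constant. Lookahead $k-1$ yields a vanishing fraction of $\Lambda$, while unlimited lookahead yields the fraction $c$, which may be close to one.

### A. The Channel

The relay observes a long random string and must transmit a short list that contains it. The receiver sees the sender's input mixed with a noise that depends on both the input and the list. If the sender and the relay repeat their symbols, the noise repeats and occupies few dimensions. However, the relay can repeat a list only as far as it can see ahead.

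Aligning interference by repetition is familiar from [11]. Agreement between the structures of two codes is also the source of the gains in [12], [13].

We now define the channel. Put
$$m=(\ell+2)L,\qquad r=L^2,\qquad \kappa_j=\lceil j(1-c_{j-1})L\rceil\le\ell L,\quad j\in[1:\ell].$$

*Inputs and relay output:* The sender's input is $x\in\{0,1\}^m$. The relay's output $Y_2=S$ is uniform on $\mathcal S=\{0,1\}^r$ and independent of $x$. The relay's input is a *list*, that is, a set $\nu\subseteq\mathcal S$ with $|\nu|\le\ell$.

*Noise function:* For nonempty $\nu$, we fix $F(x,\nu)\in\{0,1\}^{\kappa_{|\nu|}}$ according to Lemma 3 below, and pad it with zeros to length $\ell L$.

*Receiver output:* At each use, the channel draws an independent uniform binary $L\times(m+\ell L)$ matrix $\Theta$. The receiver observes $Y_3=(\Theta,T)$, where
$$T=\begin{cases}\Theta\,(x,F(x,\nu))&\text{if }S\in\nu,\\ \text{the first }\lfloor c_{-1}L\rfloor\text{ bits of }x,\text{ padded to length }L,&\text{if }\nu=\emptyset,\\ \text{an erasure}&\text{otherwise.}\end{cases}$$
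The product of $\Theta$ with the concatenated vector $(x,F(x,\nu))$ is taken over $\mathbb F_2$.

The analysis uses three lemmas, which are proved in the Appendix. The first is a version of the leftover hash lemma [14] for separately hashed blocks. The minimum in it is an entropic analogue of Rado's rank formula [15].

**Lemma 1.** *Let $V_1,\dots,V_n$ be random binary vectors. Let $\Theta_1,\dots,\Theta_n$ be uniform binary matrices with $L$ rows, independent of each other and of $V^n$. Then, with $p(V_\emptyset)=1$,*
$$H(\Theta_1V_1,\dots,\Theta_nV_n|\Theta^n)\ge\mathsf E\min_{A\subseteq[1:n]}\Big\{\log\frac1{p(V_A)}+L(n-|A|)\Big\}-n.$$

The second is a form of the decomposition into dense sources in [16], [17].

**Lemma 2.** *Let $X^n$ take finitely many values, and let $K>1$. There is a function $Z$ of $X^n$ with $H(Z)\le n\log(eK)$ and the following property. Given $Z=z$, certain coordinates, called fixed, are constant, and every set $I$ of the remaining coordinates satisfies $\max_{x_I}\mathsf P\{X_I=x_I|Z=z\}\le K^{-|I|}$.*

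The third says that a random $F$ is a two-source extractor in the sense we need; compare [18]. Put
$$\lambda=\lceil\sqrt L\rceil,\qquad\gamma=\lambda+3,\qquad N=2^{(\ell+1)L}.$$
Let $\mu$ be a nonnegative measure on the lists of size $j$. Call a value $f$ *frequent for $x$* if
$$\mu\{\nu:F(x,\nu)=f\}>2^{\gamma-\kappa_j}.$$
Call $x$ *bad for $\mu$* if
$$\mu\{\nu:F(x,\nu)\text{ is frequent for }x\}>2^{-\lambda}.$$

**Lemma 3.** *Choose the values $F(x,\nu)$ independently and uniformly. With probability tending to one as $L\to\infty$, the following hold.*

*(a) For every $j\in[1:\ell]$ and every $\mu$ with total mass at most $1$ and $\max_\nu\mu(\nu)\le1/N$, fewer than $2^{2\lambda}$ inputs are bad for $\mu$.*

*(b) Let $\mathcal S_0\subseteq\mathcal S$ be a set of size $2^{\kappa_2}L^3$ chosen in advance. For every $(x,s)$, there is $s'\in\mathcal S_0\setminus\{s\}$ with $F(x,\{s,s'\})=0$.*

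We fix an $F$ with both properties. Part (b) is used only in Section V.

### B. Lower Bound

We first evaluate $\Lambda$. Since $I(X_1;Y_2)=0$ and $T$ takes at most $2^L+1$ values, $\Lambda\le L+1$. For uniform $X_1$ and $X_2=\{S\}$, Lemma 1 gives $\Lambda\ge H(T|\Theta,S)\ge L-1$.

Empty lists give $C_{-1}\ge\lfloor c_{-1}L\rfloor$. Now let $0\le d\le\ell-1$, and consider a block of length $t=d+1$.

*Encoding:* The sender transmits the same uniform $X\in\{0,1\}^m$ at all $t$ times.

*Relay encoding:* At the first time, the relay knows $S^t$. It selects a list $\nu$ of size exactly $t$ that contains $S_1,\dots,S_t$, and transmits it at all $t$ times.

*Analysis of the rate:* Every value of $(X,F(X,\nu))$ has probability at most $2^{-m}\le2^{-tL}$. Hence Lemma 1 gives $H(T^t|\Theta^t)\ge tL-t$. On the other hand, $H(T^t|\Theta^t,X)\le\kappa_t$. By (1),
$$C_d\ge\frac{tL-t-\kappa_t}t\ge c_dL-2.$$
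For $d>\ell-1$, the same bound follows by monotonicity.

### C. Upper Bound

We prove a slightly stronger bound, in which the receiver is also given a description of the relay's received sequence. Taking $J$ constant and using (1) completes the proof of Theorem 3.

**Proposition 1.** *For every $n$, every pmf $p(x_1^n)$, all relay functions with lookahead $d\le\infty$, and every function $J$ of $S^n$,*
$$I(X_1^n;Y_3^n|J)\le nc_dL+O(n\sqrt L)+H(J)/L.$$

*Proof.* The argument has three parts. First, we remove the times at which the relay could guess the sender's symbol. Second, we use Lemma 1 to reduce the problem to showing that the noise is unpredictable on every subset of the other times. Third, we show that many lists in such a subset are unpredictable, and that $F$ converts each of them into new noise.

Put $t=d+1$ and $j_i=|X_{2i}|$, and let $F_i=F(X_{1i},X_{2i})$ when $j_i\ge1$. Admissibility enters through the inequality
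$$\kappa_j\ge(1-c_d)L\min\{j,t\},\qquad j\in[1:\ell].\tag{6}$$
For $j\le t$, this holds because $c_{j-1}\le c_d$. For $j>t$, it holds because $j(1-c_{j-1})\ge t(1-c_d)$.

*Side information from the sender:* Apply Lemma 2 to $X_1^n$ with $K=2^{3\lambda}$. Then $H(Z)=O(n\sqrt L)$ and
$$I(X_1^n;Y_3^n|J)\le H(Z)+I(X_1^n;Y_3^n|J,Z).$$
It suffices to prove the bound conditionally on each value of $Z$. We fix one such value and suppress it. The sequence $S^n$ is still uniform and independent of $X_1^n$.

*Side information from the relay:* Let $G$ consist of $J$ and, for each time $i$,

- the size $j_i$,
- the position of $S_i$ in the lexicographically sorted list $X_{2i}$, or $0$ if $S_i\notin X_{2i}$, and
- the value $F_i$, if $i$ is fixed and $j_i\ge1$.

Since $X_{1i}$ is constant at fixed times, $G$ is a function of $S^n$. Also, $H(G)\le H(J)+O(nL)$.

Let $\mathcal A$ be the set of times that are not fixed and have $S_i\in X_{2i}$, and let $\mathcal A_0=\{i:j_i=0\}$. Both sets are determined by $G$. At every other time, $T_i$ is a function of $(\Theta_i,G)$. Since $G$ is independent of $X_1^n$,
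$$\begin{aligned}I(X_1^n;Y_3^n|J)&\le I(X_1^n;T^n|\Theta^n,G)\\&\le L\,\mathsf E|\mathcal A|+c_{-1}L\,\mathsf E|\mathcal A_0|-H(T_{\mathcal A}|\Theta^n,G,X_1^n).\end{aligned}$$

For $A\subseteq\mathcal A$, let $\sigma_A=-\log p(F_A|G,X_1^n)$, and define
$$\Delta=\max_{A\subseteq\mathcal A}\big[(1-c_d)L|A|-\sigma_A\big].$$
Apply Lemma 1, conditionally on $(G,X_1^n)$, to the vectors $(X_{1i},F_i)$, $i\in\mathcal A$. It gives
$$H(T_{\mathcal A}|\Theta^n,G,X_1^n)\ge(1-c_d)L\,\mathsf E|\mathcal A|-\mathsf E\Delta-n.$$
Since $c_{-1}\le c_d$ and $|\mathcal A|+|\mathcal A_0|\le n$, we obtain
$$I(X_1^n;Y_3^n|J)\le nc_dL+n+\mathsf E\Delta.\tag{7}$$
It remains to bound $\mathsf E\Delta$.

*Classification of the times:* Fix a deterministic set $A\subseteq[1:n]$ and work on the event $\{A\subseteq\mathcal A\}$, which is determined by $G$. For $i\in A$, define the history
$$\mathsf H_i=\big(G,\ S_{A^c},\ (X_{2i'}:i'\in A,\ i'<i)\big).$$
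The history is a function of $S^n$. It determines $j_i$. It also determines $S^{i-1}$, because $G$ locates each $S_{i'}$, $i'\in A$, in its list. The list $X_{2i}$ has $j_i$ elements and is a function of $S^{i-1}$ and at most $t$ further strings. Therefore
$$\text{given }\mathsf H_i,\text{ the list }X_{2i}\text{ takes at most }2^{r\min\{j_i,t\}}\text{ values.}\tag{8}$$

Call a list *light* if its conditional probability given $\mathsf H_i$ is at most $1/N$, and *heavy* otherwise. Let $\mu_i$ be the restriction of this conditional pmf to the light lists. Lemma 3(a) applies to $\mu_i$. Call the time $i$ light or heavy according to $X_{2i}$, and divide the light times into three types:

- *bad*, if $X_{1i}$ is bad for $\mu_i$;
- *unlucky*, if it is not bad and $F_i$ is frequent for $X_{1i}$ under $\mu_i$;
- *fresh*, otherwise.

Let $w_i=r\min\{j_i,t\}$ at light times and $w_i=\log N$ at heavy times. With sums and counts taken over $i\in A$, define
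$$\begin{aligned}\xi_1(A)&=\sum_{i\text{ fresh}}(\kappa_{j_i}-\gamma)-\sigma_A,&\qquad\xi_2(A)&=\lambda\,\#\{\text{bad times}\},\\ \xi_3(A)&=\lambda\,\#\{\text{unlucky times}\},&\xi_4(A)&=r|A|-\sum_iw_i+\log p(G).\end{aligned}$$

*Exponential moments:* We claim that
$$\mathsf E\big[2^{\xi_h(A)};A\subseteq\mathcal A\big]\le2^n,\qquad h=1,2,3,4.\tag{9}$$
Note that further conditioning on $X_1^n$ does not change the pmf of $X_{2i}$ given $\mathsf H_i$. Note also that $(X_1^n,\mathsf H_i)$ determines the types and the noise values at all earlier times in $A$.

For $h=1$, fix a sequence $f_A$. By the definition of frequent values, the conditional probability given $(X_1^n,\mathsf H_i)$ that $i$ is fresh and $F_i=f_i$ is at most $2^{\gamma-\kappa_{j_i}}$. Hence
$$\mathsf E\big[2^{(\kappa_{j_i}-\gamma)\mathbb 1\{i\text{ fresh}\}};F_i=f_i\,\big|\,X_1^n,\mathsf H_i\big]\le2.$$
Iterating over $i\in A$ gives
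$$\mathsf E\Big[2^{\sum_{i\text{ fresh}}(\kappa_{j_i}-\gamma)};F_A=f_A\,\Big|\,G,X_1^n\Big]\le2^{|A|}.$$
On the event $\{F_A=f_A\}$ we have $2^{-\sigma_A}=p(f_A|G,X_1^n)$. Multiplying by this probability and summing over $f_A$ proves (9).

For $h=2$, condition on $S^n$. This determines the set $\mathcal B_i$ of inputs that are bad for $\mu_i$, and $|\mathcal B_i|<2^{2\lambda}$. No time in $A$ is fixed, so Lemma 2 gives
$$\mathsf E\big[2^{\xi_2(A)}\big|S^n\big]\le\sum_{I\subseteq A}2^{\lambda|I|}\,\mathsf P\{X_{1i}\in\mathcal B_i\text{ for all }i\in I\,|\,S^n\}\le\sum_{I\subseteq A}\Big(\frac{2^{3\lambda}}K\Big)^{|I|}\le2^n.$$

For $h=3$, the conditional probability that $i$ is unlucky given $(X_1^n,\mathsf H_i)$ is at most $2^{-\lambda}$. Thus each time contributes a factor of at most $2$.

For $h=4$, there are at most $N$ heavy lists for each history. Together with (8), this shows that the sum of $2^{-w_i}$ over the lists that are possible given $\mathsf H_i$ is at most $2$. The triple $(G,S_{A^c},X_{2A})$ determines $S^n$, and each value of $S^n$ has probability $2^{-rn}$. Summing over the lists from last to first, and then over $s_{A^c}$ and $g$, we obtain
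$$\mathsf E\big[2^{\xi_4(A)};A\subseteq\mathcal A\big]\le2^{-r(n-|A|)}\sum_{s_{A^c}}\sum_gp(g)\,2^{|A|}\le2^n.$$
This completes the proof of (9).

*Combining the bounds:* Let $\xi_h^*=\max_{A\subseteq\mathcal A}\xi_h(A)^+$. There are $2^n$ sets $A$, so (9) and Jensen's inequality give
$$\mathsf E\,\xi_h^*\le\log(1+4^n)\le3n.\tag{10}$$
For every $A\subseteq\mathcal A$, the definition of $\xi_4$ gives
$$r|A|\le r\sum_{i\text{ light}}\min\{j_i,t\}+n\log N+\log\frac1{p(G)}+\xi_4^*.$$
Multiply by $(1-c_d)L/r$, which is at most $1/L$, and use (6):
$$(1-c_d)L|A|\le\sum_{i\text{ light}}\kappa_{j_i}+\frac1L\Big(n\log N+\log\frac1{p(G)}+\xi_4^*\Big).$$
Every light time is fresh, bad, or unlucky, and $\kappa_j\le\ell L$. Hence
$$\sum_{i\text{ light}}\kappa_{j_i}\le\sigma_A+\xi_1^*+n\gamma+\frac{\ell L}\lambda(\xi_2^*+\xi_3^*).$$
These two inequalities bound $\Delta$. Taking expectations and using (10),
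$$\mathsf E\Delta\le3n+n\gamma+\frac{6n\ell L}\lambda+\frac{n(\ell+1)L+H(G)+3n}L=O(n\sqrt L)+\frac{H(J)}L.$$
Substituting into (7) completes the proof. ∎

## V. The Gap Between the Existing Bounds

In this section, we show that the noncausal capacity can lie essentially anywhere between the bounds (2) and (3). Let $R^{(k)}$ be $1/k$ times the lower bound (2) evaluated for $k$ parallel uses of the channel.

**Theorem 4.** *Fix $k\ge1$ and $c\in[0,1)$. The channels of Example 2 satisfy*
$$R^{(k)}=O(\sqrt L),\qquad C_\infty=cL+O(\sqrt L),\qquad R_{\rm NUB}\ge L-2,$$
*where the constants depend only on $k$ and $c$.*

*Remark 3.* For $c$ close to one, the lower bound and any given finite-letter extension of it achieve a vanishing fraction of the capacity. For $c$ close to zero, the upper bound exceeds the capacity by an arbitrarily large factor.

*Proof.* The value of $C_\infty$ follows from Theorem 3.

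*Lower bound:* In (2) for $k$ uses, $S^k$ is independent of $(V,X_1^k)$, and $X_1^k$ is independent of $(U,S^k)$ given $V$. Thus the second term equals $I(X_1^k;Y_3^k|U,V)$. The third term equals
$$I(X_1^k,U;Y_3^k|V)-I(U;S^k|V)\le k(L+1)-I(U;S^k|V).$$
If the minimum is positive, then $I(U;S^k|V)\le k(L+1)$. By (4), we can write $U=g(S^k,V,\Omega)$, with $\Omega$ independent of $(S^k,V,X_1^k)$ and $H(U|V,\Omega)=O(kL)$. Since $X_1^k$ is independent of $\Omega$ given $(U,V)$,
$$I(X_1^k;Y_3^k|U,V)\le I(X_1^k;Y_3^k|U,V,\Omega).$$
Given $(V,\Omega)$, both $U$ and $X_2^k$ are functions of $S^k$, so the relay has lookahead $k-1$. Proposition 1 with $J=U$ and $c_{k-1}=0$ bounds the right side by $O(k\sqrt L)$.

*Upper bound:* In (3), let $U=X_1$ be uniform. Let $X_2=\{S,S'\}$, where $S'$ is the first string supplied by Lemma 3(b) for $(X_1,S)$. Then $T=\Theta(X_1,0)$. The second term of (3) is $H(T|\Theta)$, which is at least $L-1$ by Lemma 1.

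The first term is $H(T|\Theta,X_2,S)$. Since $X_2$ is a function of $(X_1,S)$, we have $p(X_1|X_2,S)=2^{-m}/p(X_2|S)$. Given $S$, the list takes at most $|\mathcal S_0|$ values. Therefore
$$\mathsf P\{p(X_1|X_2,S)>2^{-L}\}\le|\mathcal S_0|\,2^{L-m}\le L^32^{-L}.$$
By Lemma 1, the first term is at least $L(1-L^32^{-L})-1\ge L-2$ for large $L$. ∎

## VI. Two Classes with Limited Gain

The channels of Section IV are not degraded, and the relay's noise affects the receiver. Both features are needed.

**Theorem 5.**

*(a) If $p(y_3|x_1,x_2,y_2)=p(y_3|x_1,x_2)$, then for all integers $-1\le d<e$,*
$$C_e\le\Big(2-\frac{d+1}{e+1}\Big)C_d.$$
*In particular, $C_\infty\le2C_{-1}$, and the factor $2$ cannot be reduced.*

*(b) If the channel is degraded, then $C_\infty\le2C_0+\eta$, where $\eta=\log(\log|\mathcal Y_2|+1)+4$.*

*Proof.* (a) Take $n$, $A$, and $B$ as in the proof of Theorem 1, and a scheme that attains $I_n(e)$. We simulate it in three phases.

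1. The sender transmits $X_{1B}$, and the relay stores its received symbols as $Y_{2B}$.
2. The sender transmits $X_{1A}$, and the relay transmits $X_{2A}$. As in Theorem 1, lookahead $d$ suffices.
3. The sender transmits $X_{1B}$ again. The relay transmits $X_{2B}$, computed from the symbols received in the first two phases.

Since $Y_3$ does not depend on $Y_2$ given the inputs, the outputs of the last two phases have the same joint pmf with $X_1^n$ as in the original scheme. Hence $I_n(e)\le I_{n+|B|}(d)$, and the inequality follows from (1).

For tightness, let $\mathcal X_1=\mathcal X_2=[1:q]$ and $Y_2=X_1$. Let $Y_3=X_1$ if $X_2=X_1$, and let $Y_3$ be an erasure otherwise. Then $C_0\ge\log q$. With $\pi=\mathsf P\{X_1=X_2\}$, the cutset bound [2] gives
$$C_{-1}\le\max_{p(x_1,x_2)}\min\{H(Y_3),H(X_1|X_2)\}\le1+\max_\pi\min\{\pi,1-\pi\}\log q=1+\tfrac12\log q.$$

(b) We follow the proof of the Gelfand–Pinsker theorem in [7]. Take a pmf and a function that attain (3), which equals $C_\infty$. By (4), $U=g(Y_2,X_1,\Omega)$ with $\Omega$ independent of $(X_1,Y_2)$ and $H(U|X_1,\Omega)\le I(U;Y_2|X_1)+\eta$. We may take $\Omega$ finite by merging values that define the same function. Then
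$$I(X_1,\Omega;Y_3)\ge I(X_1,U;Y_3)-H(U|X_1,\Omega)\ge C_\infty-\eta.$$
In the first half of the block, the sender conveys the message to the relay, which is possible at any rate below $I(X_1;Y_2)\ge C_\infty$. In the second half, both nodes use a code for the memoryless channel from $(X_1,\Omega)$ to $Y_3$. The relay transmits $x_2(g(y_{2i},x_{1i},\omega_i),y_{2i})$, which needs only the current symbol. Thus $C_0\ge(C_\infty-\eta)/2$. ∎

## Appendix: Proofs of the Lemmas

*Proof of Lemma 1.* Let $\tilde V^n$ be an independent copy of $V^n$. The entropy in question equals
$$\mathsf E\big[-\log\mathsf P\{\Theta_i\tilde V_i=\Theta_iV_i\text{ for all }i\,|\,V^n,\Theta^n\}\big].$$
By Jensen's inequality, it can only decrease if we average over $\Theta^n$ inside the logarithm. Two distinct vectors have the same image under $\Theta_i$ with probability $2^{-L}$, independently for different $i$. Grouping the values of $\tilde V^n$ by the set $A$ on which they agree with $V^n$, the averaged probability is at most
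$$\sum_Ap(V_A)2^{-L(n-|A|)}\le2^n\max_Ap(V_A)2^{-L(n-|A|)}.$$
This proves the lemma. ∎

*Proof of Lemma 2.* Initially no coordinate is fixed. Suppose that some nonempty set $I$ of coordinates that are not fixed takes a value $x_I$ with probability $p>K^{-|I|}$, conditionally on the answers so far. Choose one such pair by a deterministic rule and ask whether $X_I=x_I$. If the answer is yes, declare the coordinates in $I$ fixed. Repeat until no such pair exists.

Each answer either fixes a coordinate or shrinks the conditional support, so the process terminates. Let $Z$ be the sequence of answers. The stated property holds by the stopping rule. Each answer has conditional entropy at most
$$p\log(e/p)\le p|I|\log(eK).$$
The expected sum of $p|I|$ over all questions is the expected number of fixed coordinates, which is at most $n$. The chain rule gives $H(Z)\le n\log(eK)$. ∎

*Proof of Lemma 3.* (a) Put $\delta=2^{-\lambda}$ and $K_0=2^{2\lambda}$. Suppose that $K_0$ inputs are bad for some $\mu$. For each of them, let $\mathcal T_x$ be the set of frequent values. It contains at most a fraction $2^{-\gamma}$ of $\{0,1\}^{\kappa_j}$.

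There are at least $N$ lists of size $j$, so $\mu$ is dominated by a pmf whose values are at most $1/N$. Every such pmf is a mixture of uniform pmfs on sets of $N$ lists. By averaging, there is a set of $N$ lists for which more than $\delta K_0N$ of the $K_0N$ pairs $(x,\nu)$ satisfy $F(x,\nu)\in\mathcal T_x$.

For a given choice of the inputs, the sets $\mathcal T_x$, and the lists, this event has probability at most
$$\binom{K_0N}{\delta K_0N}2^{-\gamma\delta K_0N}\le\Big(\frac e8\Big)^{\delta K_0N}\le2^{-\delta K_0N}.$$
The number of choices, including that of $j$, is at most $\ell\,2^{(m+2^{\ell L})K_0+\ell rN}$. For large $L$,
$$\delta N\ge4(m+2^{\ell L})\qquad\text{and}\qquad\delta K_0\ge4\ell r.$$
By the union of events bound, (a) fails with probability at most $\ell\,2^{-\delta K_0N/2}$, which tends to zero.

(b) For a given $(x,s)$, the probability that no suitable $s'$ exists is at most
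$$(1-2^{-\kappa_2})^{|\mathcal S_0|-1}\le e^{1-L^3}.$$
There are $2^{m+r}=2^{O(L^2)}$ pairs $(x,s)$, so the probability that (b) fails also tends to zero. ∎
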